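\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Conservation laws with spatially rough noise]
{Well-posedness for conservation laws on Riemannian manifolds
forced by spatially rough noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A scalar conservation law with It\^o forcing on a closed Riemannian manifold is shown to have a unique kinetic solution when the noise coefficient is of class $H^{1/4}$ in space and $\frac12$-H\"older in the unknown. The flux needs only Sobolev regularity in space, it need not be geometry-compatible or of polynomial growth, and the initial datum is merely integrable. This extends a theorem of Galimberti and Karlsen. Earlier results, including the Euclidean ones, required a spatial exponent larger than $\frac12$. The gain comes from an antisymmetry of the flux error in the doubling of variables. The same cancellation gives a $BV$ bound and the vanishing viscosity rate $\frac12$ for Lipschitz multiplicative noise that depends on position.
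\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Scalar conservation laws are the simplest equations in which smooth data develop shocks. Their solution theory rests on the $L^1$ contraction principle, which can be derived from entropy inequalities or from the kinetic formulation \cite{Per}.

Geophysical flows and general relativity lead to conservation laws on curved domains. Ben-Artzi and LeFloch \cite{BL} developed a well-posedness theory on Riemannian manifolds. They singled out the \emph{geometry-compatible} fluxes, which are divergence free for each fixed value of the unknown; see also Lengeler and M\"uller \cite{LM}. The kinetic formulation for general position-dependent fluxes in Euclidean space is due to Dalibard \cite{Dal}.

Another line of work adds It\^o noise to the Euclidean equation. Kim \cite{Kim} treated additive noise. Multiplicative noise was treated by Feng and Nualart \cite{FN}, Debussche and Vovelle \cite{DV}, Chen, Ding, and Karlsen \cite{CDK}, Bauzet, Vallet, and Wittbold \cite{BVW}, and Dotti and Vovelle \cite{DoV}. For integrable data on the torus, see Debussche and Vovelle \cite{DV2} and Gess and Hofmanov\'a \cite{GH}.

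Galimberti and Karlsen \cite{GK} combined curvature and noise. On a closed Riemannian manifold $(M,h)$ they studied
\begin{equation}\label{eq:main}
du+\Div\bigl(f(x,u)\bigr)\,dt=\sum_{k\ge1}g_k(x,u)\,d\beta_k,
\qquad u(0)=u_0 .
\end{equation}
Their main result \cite[Theorem 3.2]{GK} gives existence, uniqueness, $L^1$ contraction and path continuity. It assumes that $f$ is smooth, geometry-compatible and of polynomial growth, that $g=(g_k)$ is Lipschitz in $(x,u)$, and that $u_0$ is bounded. They remark that a modulus of continuity $o(r^{1/2})$ in $u$ would suffice. A related result is due to Konatar, Mitrovi\'c, and Nigsch \cite{KMN}, and Chen and Zhang \cite{CZ} have recently treated smooth additive noise on moving hypersurfaces.

For general fluxes, the weakest spatial assumption on $g$ that we know of, even in Euclidean space, is that of Karlsen and Storr{\o}sten \cite{KS}: H\"older continuity with exponent larger than $\frac12$. Chen and Pang \cite{CP} allow heterogeneous fluxes on the torus, with noise that is independent of $x$ and H\"older in $u$ with exponent larger than $\frac12$. They point out that the two moduli of continuity compete when $g$ depends on both variables. For porous medium equations, Dareiotis, Gerencs\'er, and Gess \cite{DGG} reach the exponent $\frac12$ in $u$ when $g$ is independent of $x$.

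Theorem \ref{thm:main} below contains \cite[Theorem 3.2]{GK} and weakens its hypotheses simultaneously in the following ways.
\begin{enumerate}
\item The noise needs only $\frac14$ of a derivative in $x$, measured in $L^2$, when $\partial_uf$ is locally Lipschitz in $u$. In particular, it may be discontinuous in $x$. If $\partial_uf$ is $\gamma$-H\"older in $u$, the exponent is $1/(2+2\gamma)$.
\item The noise may be exactly $\frac12$-H\"older in $u$. This exponent is optimal.
\item The velocity $\partial_uf$ need only be $W^{1,1}$ in $x$. Geometry compatibility and polynomial growth are replaced by linear growth of the divergence of $f$.
\item The initial datum need only be integrable.
\end{enumerate}
To our knowledge, (1) is new also for smooth $x$-independent fluxes on the flat torus.

For multiplicative noise depending on $x$, the literature provides fractional $BV$ estimates \cite{CDK,BKM}, and a full $BV$ estimate has not been expected \cite[Section 1.3]{BKM}. Theorem \ref{thm:reg} shows that, under global bounds on the derivatives of the flux, the $BV$ estimate holds for Lipschitz noise. So does Kuznetsov's rate \cite{Kuz} for the vanishing viscosity method.

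The main idea is already visible on the torus, with $f=f(u)$, $f''$ bounded, and $g=g(x)\in C^s$. As in \cite{DV}, compare two solutions by means of mollifiers $J_\eps(x-y)$ and $\psi_\delta(\xi-\zeta)$. The noise produces an error $O(\eps^{2s}/\delta)$, and the flux produces
\begin{equation}\label{eq:intro}
\iint\nabla J_\eps(x-y)\cdot
\iint_{\xi<u_1(x),\ \zeta\ge u_2(y)}
\bigl(f'(\xi)-f'(\zeta)\bigr)\psi_\delta(\xi-\zeta)
\,d\xi\,d\zeta\,dx\,dy .
\end{equation}
Taking absolute values gives the usual bound $O(\delta/\eps)$, which forces $s>\frac12$. If $\psi$ is even, however, the inner integrand is antisymmetric in $(\xi,\zeta)$, so its integral over the square $[u_2(y),u_1(x)]^2$ vanishes. The rest of the domain of integration meets the strip $|\xi-\zeta|\le\delta$ in a set of area $O(\delta^2)$, and the integrand is bounded. Thus \eqref{eq:intro} is $O(\delta^2/\eps)$. Balancing the two errors leaves $\eps^{(4s-1)/3}$. This tends to zero for $s>\frac14$, and for $s=1$ it has the size needed for a $BV$ bound.

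On $M$ we use a kernel that depends only on the geodesic distance, together with a commutator argument of DiPerna--Lions type \cite{DL} that imposes no relation between $\eps$ and $\delta$. The profile $\psi$ is that of Yamada and Watanabe \cite{YW}. Section \ref{sec:rigid} carries this out. For existence we follow the plan of \cite{DV,GK}: viscous approximations converge to a generalized kinetic solution, which the rigidity result identifies as a kinetic solution (Sections \ref{sec:parabolic} and \ref{sec:exist}). The quantitative estimates are proved in Section \ref{sec:reg}.

\section{Background and hypotheses}

\subsection{Geometric framework}

Let $(M,h)$ be a smooth, compact, connected Riemannian manifold of dimension $n\ge1$ without boundary. We write $d_h$ for the distance, $dx$ for the volume measure, and $X\cdot Y$ for the inner product. The operators $\nabla$, $\Div$, $\Delta$ are those of $h$, and they act on functions of $(x,\xi)\in M\times\R$ at fixed $\xi$.

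Fix $\eps_0\in(0,1]$ smaller than the injectivity radius. Throughout, $0<\eps\le\eps_0$. For an integrable function $w$ on $M$ with values in a separable Banach space, put
\[
\mu_\eps(w)=\eps^{-n}\iint_{d_h(x,y)<\eps}\|w(x)-w(y)\|\,dx\,dy .
\]
Since $\mu_\eps(w)\le C\|w\|_{L^1}$ and continuous functions are dense, $\mu_\eps(w)\to0$ as $\eps\to0$.

Fix a smooth even function $K$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set
\[
K_R(\xi)=K(\xi/R),\qquad
J_\eps(x,y)=c_n\eps^{-n}K\bigl(2d_h(x,y)/\eps\bigr),
\]
where $c_n\int_{\R^n}K(2|z|)\,dz=1$. The kernel $J_\eps$ is smooth and symmetric, and $\int J_\eps(x,y)\,dy\to1$ uniformly in $x$. It equals $c_n\eps^{-n}$ when $d_h\le\eps/2$, and
\begin{equation}\label{eq:J}
J_\eps+\eps|\nabla_xJ_\eps|+\eps^2|\Delta_xJ_\eps|
\le C\eps^{-n}\one_{d_h<\eps}.
\end{equation}

The hypothesis on the flux involves an exponent $\gamma\in[0,1]$ and functions $A_R\in L^1(M)$, $R>0$.

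\begin{itemize}
\item[(H1)] We have $f(x,\xi)=f(x,0)+\int_0^\xi a(x,\zeta)\,d\zeta\in T_xM$, where $f(\cdot,0)$ and $\Div f(\cdot,0)$ are integrable. The field $a$ is measurable in $x$, continuous in $\xi$, and belongs to $L^1_{\rm loc}(\R_\xi;W^{1,1}(M;TM))$. For $|\xi|,|\zeta|\le R$,
\[
|a(x,\xi)|\le A_R(x),\qquad
|a(x,\xi)-a(x,\zeta)|\le A_R(x)|\xi-\zeta|^\gamma .
\]
\end{itemize}
We put
\[
b(x,\xi)=-\Div f(x,\xi)=-\Div f(x,0)-\int_0^\xi\Div a(x,\zeta)\,d\zeta,
\qquad
\mathcal L\phi=a\cdot\nabla\phi+b\,\partial_\xi\phi .
\]
Geometry compatibility means $b=0$. In general $\Div a+\partial_\xi b=0$, so
\begin{equation}\label{eq:divfree}
\iint\mathcal L\phi\,d\xi\,dx=0,\qquad \phi\in C_c^\infty(M\times\R).
\end{equation}

\subsection{Stochastic framework}

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\mathbb P)$ satisfy the usual conditions, with predictable $\sigma$-algebra $\mathcal P$. Let $W=(\beta_k)_{k\ge1}$ be a sequence of independent $(\mathcal F_t)$-Brownian motions. The coefficient $g:M\times\R\to\ell^2$ is Borel, $|g|$ is its $\ell^2$ norm, and $g\cdot dW=\sum_kg_k\,d\beta_k$. We assume the following.

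\begin{itemize}
\item[(H2)] For some $0\le\Gamma\in L^2(M)$ and $D\ge0$,
\[
|b(x,\xi)|+|g(x,\xi)|\le\Gamma(x)+D|\xi| .
\]
\item[(H3)] For $|\xi|,|\zeta|\le R$, we have $|g(x,\xi)-g(x,\zeta)|^2\le A_R(x)|\xi-\zeta|$.
\item[(H4)] For every $R$, we have $\liminf_{\eps\to0}\eps^{-1/(1+\gamma)}\varpi_R(\eps)=0$, where
\[
\varpi_R(\eps)=\eps^{-n}\iint_{d_h(x,y)<\eps}\,
\sup_{|\xi|\le R}|g(x,\xi)-g(y,\xi)|^2\,dx\,dy .
\]
\end{itemize}

\begin{remark}
By Fubini's theorem,
\[
\int_0^{\eps_0}\frac{\varpi_R(\eps)}{\eps^{2s}}\,\frac{d\eps}{\eps}
\le\iint\frac{\sup_{|\xi|\le R}|g(x,\xi)-g(y,\xi)|^2}{d_h(x,y)^{n+2s}}\,dx\,dy .
\]
Hence (H4) holds if this $H^s$ seminorm is finite for $s=1/(2+2\gamma)$ and all $R$. When $\gamma=1$, the hypotheses admit every additive noise $g\in H^{1/4}(M;\ell^2)$. They also admit $c(x)\sqrt{|u|}\,d\beta_1$ with $c\in H^{1/4}\cap L^\infty$, for example with $c$ the indicator function of a smooth domain.
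\end{remark}

\section{Kinetic solutions and main results}

We use the solution concept of \cite{DV,GK}, with the conditions at $|\xi|=\infty$ relaxed to suit integrable data, in the spirit of \cite{DV2,GH}. For a function $\rho(x,\xi)$ and a family of measures $\nu_x(d\xi)$, write
\[
\la\rho,\phi\ra=\iint\rho\,\phi\,d\xi\,dx,\qquad
\la\nu,\phi\ra=\iint\phi\,\nu_x(d\xi)\,dx,\qquad
\bar\rho=1-\rho .
\]
The same brackets are used on $(M\times\R)^2$.

\begin{definition}[kinetic measure]
A kinetic measure is a random nonnegative Radon measure $m$ on $[0,\infty)\times M\times\R$ such that, for every $T$,
\begin{equation}\label{eq:decay}
\lim_{R\to\infty}R^{-1}\,\E\,m([0,T]\times M\times[-R,R])=0 .
\end{equation}
\end{definition}

\begin{definition}[kinetic and generalized kinetic solutions]\label{def:sol}
Let $u_0\in L^1(\Omega,\mathcal F_0;L^1(M))$, $\rho_0=\one_{u_0>\xi}$, and $\kappa\ge0$. Let $\nu_{\omega,t,x}$ be a $\mathcal P\otimes\mathcal B(M)$-measurable family of probability measures on $\R$ with
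\[
\E\esssup_{t\le T}\la\nu_t,|\xi|\ra<\infty\qquad\text{for all }T .
\]
The function $\rho=\nu((\xi,\infty))$ is a \emph{generalized kinetic solution} with datum $u_0$ and viscosity $\kappa$ if there is a kinetic measure $m$ such that, for all $\theta\in C_c^\infty([0,\infty))$ and $\phi\in C_c^\infty(M\times\R)$, almost surely,
\begin{equation}\label{eq:weak}
\begin{split}
&\theta(0)\la\rho_0,\phi\ra
+\int_0^\infty\bigl(\theta'\la\rho,\phi\ra
+\theta\la\rho,\mathcal L\phi+\kappa\Delta\phi\ra\bigr)\,dt\\
&\qquad=m(\theta\,\partial_\xi\phi)
-\int_0^\infty\theta\la\nu,g\phi\ra\cdot dW
-\frac12\int_0^\infty\theta\la\nu,|g|^2\partial_\xi\phi\ra\,dt .
\end{split}
\end{equation}
If $\nu=\delta_u$, that is, $\rho=\one_{u>\xi}$, we call $u$ a \emph{kinetic solution}. Unless a viscosity is mentioned, $\kappa=0$.
\end{definition}

Let $\mathbb X$ be the set of $\rho\in L^\infty(M\times\R)$ with $0\le\rho\le1$ and $\partial_\xi\rho\le0$. It is compact and metrizable in the weak-$\star$ topology. The next lemma is a version of \cite[Proposition 10]{DV}.

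\begin{lemma}\label{lem:cadlag}
A generalized kinetic solution with viscosity $\kappa$ agrees for a.e.\ $(\omega,t)$ with an adapted c\`adl\`ag $\mathbb X$-valued process $\rho^+$. For each $\phi$, almost surely and for all $t$,
\begin{equation}\label{eq:pointwise}
\begin{split}
\la\rho^+(t),\phi\ra={}&\la\rho_0,\phi\ra
+\int_0^t\la\rho,\mathcal L\phi+\kappa\Delta\phi\ra\,dt'\\
&+\int_0^t\la\nu,g\phi\ra\cdot dW
+\int_{[0,t]\times M\times\R}\partial_\xi\phi\,dq,
\end{split}
\end{equation}
where $q=\frac12|g|^2\nu\,dx\,dt-m$. Let $\rho^-$ be the process of left limits, with $\rho^-(0)=\rho_0$. Almost surely and for all $t$, the functions $\rho^\pm(t)-\one_{0>\xi}$ are integrable, and $\nu^\pm_{t,x}=-\partial_\xi\rho^\pm(t,x,\cdot)$ are probability measures for a.e.\ $x$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:pointwise} is c\`adl\`ag. By \eqref{eq:weak} and integration by parts in time, it equals $\la\rho(t),\phi\ra$ for a.e.\ $t$. Let $\phi$ run through a countable dense set. Since $\mathbb X$ is compact, the essential right limit $\rho^+(t)$ exists for all $t$, is c\`adl\`ag, and satisfies \eqref{eq:pointwise}. It is adapted because the filtration is right-continuous. The last assertion holds because $\la\nu,|\xi|\ra=\|\rho-\one_{0>\xi}\|_{L^1}$ and this norm is lower semicontinuous on $\mathbb X$.
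\end{proof}

We can now state the main theorem. Uniqueness is proved in Section \ref{sec:rigid} and existence in Section \ref{sec:exist}.

\begin{theorem}[well-posedness]\label{thm:main}
Assume {\rm(H1)--(H4)}, and let $u_0\in L^1(\Omega,\mathcal F_0;L^1(M))$. Then \eqref{eq:main} has a unique kinetic solution $u$, and $\one_{u>\xi}$ is the only generalized kinetic solution with datum $u_0$. The solution has a representative with $u(0)=u_0$ and almost surely continuous paths in $L^1(M)$. For two such solutions and every bounded stopping time $\tau$,
\begin{equation}\label{eq:contraction}
\E\|(u_1(\tau)-u_2(\tau))_+\|_{L^1(M)}
\le\E\|(u_{1,0}-u_{2,0})_+\|_{L^1(M)} .
\end{equation}
If $2\le p<\infty$, $\Gamma\in L^p(M)$ and $u_0\in L^p(\Omega\times M)$, then
\begin{equation}\label{eq:Lp}
\E\sup_{t\le T}\|u(t)\|_{L^p}^p\le C_{p,T}\bigl(1+\E\|u_0\|_{L^p}^p\bigr),
\end{equation}
and the paths are continuous in $L^r(M)$ for $1\le r<p$.
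\end{theorem}

\begin{remark}
Under the assumptions of \cite[Theorem 3.2]{GK}, the hypotheses hold with $\gamma=1$, $b=0$, $\Gamma$ constant and $\varpi_R(\eps)\le C\eps^2$. The solutions considered there satisfy Definition \ref{def:sol} on $[0,T)$, and our uniqueness proof is local in time. So that theorem is a special case.
\end{remark}

\begin{remark}
The exponent in (H3) cannot be lowered. Take $b=0$ and a single coefficient $g(\xi)=|\xi|^\lambda/(1+|\xi|^\lambda)$ with $0<\lambda<\frac12$. Every solution of $dX=g(X)\,d\beta_1$, $X_0=0$, is a spatially constant kinetic solution with $m=0$. By Girsanov's example \cite{Gir}, a suitable stochastic basis carries a nonzero solution besides $X=0$. Concerning (H2), quadratic growth of $b$ can cause blow-up and nonuniqueness of entropy solutions even without noise \cite{GSV}. We do not know whether the exponent in (H4) is optimal.
\end{remark}

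For the quantitative result, suppose that $f$ is of class $C^2$ and that, for some $L>0$, $p\ge2$ and $s\in(\frac14,1]$,
\begin{equation}\label{eq:R}
\begin{gathered}
|\nabla a|\le L,\qquad |\partial_\xi a|+|\nabla b|\le L(1+|\xi|)^p,\\
|g(x,\xi)-g(x,\zeta)|\le L|\xi-\zeta|,\qquad
|g(x,\xi)-g(y,\xi)|\le L(1+|\xi|)\,d_h(x,y)^s .
\end{gathered}
\end{equation}
Then (H1)--(H4) hold with $\gamma=1$ and constant $\Gamma$.

\begin{theorem}[regularity and error estimate]\label{thm:reg}
Assume \eqref{eq:R}, let $u_0\in L^p(\Omega,\mathcal F_0;L^p(M))$, and set $\alpha=(4s-1)/3$. For $t\le T$ and $\eps\le\eps_0$,
\begin{equation}\label{eq:frac}
\E\mu_\eps(u(t))\le C\bigl(\E\mu_\eps(u_0)+\eps^\alpha\bigr).
\end{equation}
If $a$ is also bounded and $0<\kappa\le\eps_0^2$, the solution $v^\kappa$ of the viscous problem \eqref{eq:parabolic} with datum $u_0$ satisfies
\begin{equation}\label{eq:rate}
\E\|v^\kappa(t)-u(t)\|_{L^1}
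\le C\bigl(\E\mu_{\sqrt\kappa}(u_0)+\kappa^{\alpha/2}\bigr).
\end{equation}
In particular, for $s=1$ the total variation satisfies
\[
\E\TV(u(t))\le C\bigl(1+\E\TV(u_0)\bigr),
\]
and the right-hand side of \eqref{eq:rate} is at most $C(1+\E\TV(u_0))\sqrt\kappa$. The constants depend only on $(M,h)$, $f$, $g$, $p$, $T$ and $\E\|u_0\|_{L^p}^p$.
\end{theorem}

\section{Rigidity and uniqueness results}\label{sec:rigid}

Throughout this section we assume (H1)--(H4). Everything rests on the following comparison of generalized solutions.

\begin{proposition}[rigidity result]\label{prop:rigid}
Let $\rho_1,\rho_2$ be generalized kinetic solutions with data $u_{1,0},u_{2,0}$. For every bounded stopping time $\tau$ and either choice of sign,
\[
\E\iint\rho_1^\pm(\tau)\,\bar\rho_2^\pm(\tau)\,d\xi\,dx
\le\E\|(u_{1,0}-u_{2,0})_+\|_{L^1}.
\]
\end{proposition}

\subsection{The doubled equation}

In this subsection $\rho_i$ may have a viscosity $\kappa_i\ge0$. We write $\rho_1$ in the variables $(x,\xi)$ and $\rho_2$ in the variables $(y,\zeta)$.

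Let $\psi\ge0$ be smooth, \emph{even}, supported in $[-1,1]$ and of integral one. For $0<\delta\le1\le R$, put $\psi_\delta=\delta^{-1}\psi(\cdot/\delta)$ and
\[
\Psi(\xi,\zeta)=\psi_\delta(\xi-\zeta)K_R\Bigl(\frac{\xi+\zeta}2\Bigr),\qquad
\Psi'=(\partial_\xi+\partial_\zeta)\Psi
=\psi_\delta(\xi-\zeta)K_R'\Bigl(\frac{\xi+\zeta}2\Bigr).
\]
The function $\Psi$ is symmetric and supported in $[-3R,3R]^2$, and $\iint|\Psi'|\,d\xi\,d\zeta=2$.

On the support of $\Psi'$, either $\xi\ge R/2$ or $\zeta\le-R/2$. Bounding $\rho_1\bar\rho_2$ by $\rho_1$ in the first case and by $\bar\rho_2$ in the second gives
\begin{equation}\label{eq:tail}
\la\rho_1\otimes\bar\rho_2,J_\eps|\Psi'|\ra
\le CR^{-1}\la\nu_1+\nu_2,(|\xi|-R/2)_+\ra .
\end{equation}
Since $\partial_\xi\rho_1=-\nu_1$ and $\partial_\zeta\bar\rho_2=\nu_2$, we also have
\begin{equation}\label{eq:ibp}
\begin{split}
\int\bar\rho_2\,\partial_\xi\Psi\,d\zeta
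&=\int\Psi\,\nu_2(d\zeta)+\int\bar\rho_2\Psi'\,d\zeta,\\
-\int\rho_1\,\partial_\zeta\Psi\,d\xi
&=\int\Psi\,\nu_1(d\xi)-\int\rho_1\Psi'\,d\xi ,
\end{split}
\end{equation}
and likewise for $\rho_i^\pm$, $\nu_i^\pm$.

For a vector field $X$, let
\[
\mathcal C_\eps[X](x,y)=X(x)\cdot\nabla_xJ_\eps(x,y)+X(y)\cdot\nabla_yJ_\eps(x,y).
\]
Define the following functions of $(\omega,t)$:
\begin{align*}
I_1&=\la\rho_1\otimes\bar\rho_2,\ \Psi\,(a(y,\zeta)-a(y,\xi))\cdot\nabla_yJ_\eps\ra,\\
I_2&=\la\rho_1\otimes\bar\rho_2,\ \Psi\,\mathcal C_\eps[a(\cdot,\xi)]\ra,\\
I_3&=\la\rho_1\otimes\bar\rho_2,\ J_\eps\,(b(x,\zeta)-b(x,\xi))\,\partial_\zeta\Psi\ra,\\
I_4&=\la\rho_1\otimes\bar\rho_2,\ J_\eps\,(b(y,\zeta)-b(x,\zeta))\,\partial_\zeta\Psi\ra,\\
V&=\la\rho_1\otimes\bar\rho_2,\ \Psi\,(\kappa_1\Delta_x+\kappa_2\Delta_y)J_\eps\ra,\\
Q&=\tfrac12\la\nu_1\otimes\nu_2,\ J_\eps\Psi\,|g(x,\xi)-g(y,\zeta)|^2\ra .
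\end{align*}

\begin{lemma}\label{lem:double}
For every stopping time $\tau\le T$,
\begin{equation}\label{eq:double}
\begin{split}
\E\la\rho_1^\pm(\tau)\otimes\bar\rho_2^\pm(\tau),J_\eps\Psi\ra
\le{}&\E\la\rho_{1,0}\otimes\bar\rho_{2,0},J_\eps\Psi\ra+\mathcal E_R\\
&+\E\int_0^\tau(I_1+I_2+I_3+I_4+V+Q)\,dt,
\end{split}
\end{equation}
where $\mathcal E_R$ is independent of $\eps,\delta,\psi,\tau$ and tends to zero as $R\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:divfree}, $\bar\rho_2$ satisfies \eqref{eq:pointwise} with the signs of the last two terms reversed. The last term in \eqref{eq:pointwise} is adapted, because all the others are. We may therefore apply the product rule for semimartingales to $\la\rho_1^+,\phi_1\ra\la\bar\rho_2^+,\phi_2\ra$. With $\Phi=\phi_1\otimes\phi_2$, it gives
\begin{align*}
\la\rho_1^+(t)&\otimes\bar\rho_2^+(t),\Phi\ra
=\la\rho_{1,0}\otimes\bar\rho_{2,0},\Phi\ra+N(t)\\
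&+\int_0^t\la\rho_1\otimes\bar\rho_2,
(\mathcal L_{x,\xi}+\mathcal L_{y,\zeta}+\kappa_1\Delta_x+\kappa_2\Delta_y)\Phi\ra\,dt'\\
&-\int_0^t\la\nu_1\otimes\nu_2,\,g(x,\xi)\cdot g(y,\zeta)\,\Phi\ra\,dt'\\
&+\int_{[0,t]\times M\times\R}\Bigl(\iint\bar\rho_2^-\,\partial_\xi\Phi\,d\zeta\,dy\Bigr)dq_1
-\int_{[0,t]\times M\times\R}\Bigl(\iint\rho_1^+\,\partial_\zeta\Phi\,d\xi\,dx\Bigr)dq_2 .
\end{align*}
Simultaneous jumps are accounted for by using $\bar\rho_2^-$ in one term and $\rho_1^+$ in the other. The process
\[
N(t)=\int_0^t\bigl(\la\nu_1\otimes\bar\rho_2,g(x,\xi)\Phi\ra
-\la\rho_1\otimes\nu_2,g(y,\zeta)\Phi\ra\bigr)\cdot dW
\]
is a continuous martingale, since its integrand is bounded.

Every $\Phi\in C_c^\infty((M\times\R)^2)$ is a $C^2$ limit of sums of tensor products supported in a fixed compact set. Along such a sequence each term converges in probability, uniformly for $t\le T$. Thus the identity holds for $\Phi=J_\eps\Psi$.

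Insert \eqref{eq:ibp} into the two integrals with respect to $q_i$. The first terms on the right of \eqref{eq:ibp} are nonnegative, so their integrals against $-m_i$ can be dropped. Their integrals against $\frac12|g|^2\nu_i$ combine with the covariation term to give $\int_0^tQ\,dt'$. The terms containing $\Psi'$ are bounded by
\[
CR^{-1}\sum_{i=1,2}\Bigl(m_i([0,T]\times M\times[-3R,3R])
+\int_0^T\la\nu_i,|g|^2\one_{|\xi|\le3R}\ra\,dt\Bigr).
\]
By (H2), $R^{-1}|g|^2\one_{|\xi|\le3R}\le2\Gamma^2/R+C\min(\xi^2/R,|\xi|)$. So the expectation of this bound tends to zero, by \eqref{eq:decay} and dominated convergence.

The term with $\mathcal L_{x,\xi}+\mathcal L_{y,\zeta}$ equals $I_1+I_2+I_3+I_4+I_5$, where
\[
I_5=\la\rho_1\otimes\bar\rho_2,J_\eps\,b(x,\xi)\Psi'\ra .
\]
On the support of $\Psi'$ we have $|b|\le\Gamma^2/R+CR$. Hence \eqref{eq:tail} gives
\[
|I_5|\le CR^{-1}\|\Gamma\|_{L^2}^2+C\la\nu_1+\nu_2,(|\xi|-R/2)_+\ra,
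\]
which tends to zero in $L^1(\Omega\times(0,T))$.

We have bounded $\la\rho_1^+(t)\otimes\bar\rho_2^+(t),J_\eps\Psi\ra$ on $[0,T]$ by a process with continuous paths, so the left limits obey the same bound. Evaluate at $\tau$ and take expectations.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rigid}}

We need three technical lemmas, which are proved in Section \ref{sec:tech}. They are deterministic statements, valid at each fixed $(\omega,t)$. The first is the cancellation described after \eqref{eq:intro}.

\begin{lemma}\label{lem:cancel}
Let $O(y,z)\ge0$ be a Borel function such that $|a(y,\zeta)-a(y,\xi)|\le O(y,z)$ whenever $\xi<z\le\zeta$ and $\Psi(\xi,\zeta)\ne0$. Then
\[
|I_1|\le\delta\iint|\nabla_yJ_\eps|\int O(y,z)\,(\nu_{1,x}+\nu_{2,y})(dz)\,dx\,dy .
\]
In particular, $|I_1|\le C\|A_{3R}\|_{L^1}\,\delta^{1+\gamma}/\eps$.
\end{lemma}

The second lemma handles the dependence of the flux on position.

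\begin{lemma}\label{lem:comm}
Fix $R$ and $\psi$. Then $I_2+I_3$ and $I_4$ are bounded uniformly in $\eps,\delta,\omega,t$. They tend to zero as $(\eps,\delta)\to(0,0)$, with no restriction on the ratio $\delta/\eps$.
\end{lemma}

The third lemma separates the two moduli of continuity of the noise.

\begin{lemma}\label{lem:noise}
We have
\[
Q\le C\|A_{3R}\|_{L^1}\sup_r|r|\psi(r)+C\|\psi\|_{L^\infty}\,\varpi_{3R}(\eps)/\delta .
\]
\end{lemma}

Now let $\kappa_1=\kappa_2=0$, so that $V=0$. Fix $R\ge1$ and $\eta>0$. Since $\int_0^1dr/r=\infty$, we can choose $\psi$ with $|r|\psi(r)\le\eta$, as in \cite{YW}. By (H4), there are $\eps_l\to0$ such that
\[
e_l:=\eps_l^{-1/(1+\gamma)}\varpi_{3R}(\eps_l)\to0 .
\]
Put $\delta_l=(e_l+1/l)^{1/2}\eps_l^{1/(1+\gamma)}$. Then
\[
\delta_l^{1+\gamma}/\eps_l\to0,\qquad
\varpi_{3R}(\eps_l)/\delta_l\le e_l^{1/2}\to0 .
\]
For bounded $v,w$, we have $\la v\otimes w,J_\eps\Psi\ra\to\iint K_R\,vw\,d\xi\,dx$ as $(\eps,\delta)\to0$. Pass to the limit in \eqref{eq:double} along $(\eps_l,\delta_l)$. The three lemmas and dominated convergence give
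\[
\E\iint K_R\,\rho_1^\pm(\tau)\bar\rho_2^\pm(\tau)\,d\xi\,dx
\le\E\|(u_{1,0}-u_{2,0})_+\|_{L^1}+CT\|A_{3R}\|_{L^1}\eta+\mathcal E_R .
\]
Let $\eta\to0$, and then $R\to\infty$. \qed

\subsection{Uniqueness part of Theorem \ref{thm:main}}\label{sec:unique}

Let $\rho$ be a generalized kinetic solution. The functional $\Lambda(\rho)=\iint\rho\bar\rho\,d\xi\,dx$ is Borel on $\mathbb X$, being an iterated limit of the continuous functionals $\la\rho\otimes\bar\rho,J_\eps\Psi\ra$. Hence the processes $\Lambda(\rho^\pm)$ are optional. By Proposition \ref{prop:rigid} with $\rho_1=\rho_2=\rho$, they vanish almost surely at each bounded stopping time.

An optional process with this property is indistinguishable from zero, by the optional section theorem \cite[Chapter IV]{DM}. So, almost surely and for all $t$,
\[
\rho^\pm(t)=\one_{u^\pm(t)>\xi},\qquad
u^\pm(t)=\int(\rho^\pm(t)-\one_{0>\xi})\,d\xi\in L^1(M).
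\]

Next we exclude jumps. By \eqref{eq:pointwise}, for $\vartheta$ in a countable dense subset of $C^\infty(M)$, all integers $R\ge1$ and all $t\le T$,
\[
|\la\rho^+(t)-\rho^-(t),\vartheta K_R\ra|
\le C\|\vartheta\|_{L^\infty}R^{-1}m([0,T]\times M\times[-2R,2R]).
\]
By \eqref{eq:decay}, the right-hand side tends to zero almost surely along a sequence $R\to\infty$. Therefore $u^+(t)=u^-(t)=:u(t)$ for all $t$, and $u(0)=u_0$.

Thus $t\mapsto\one_{u(t)>\xi}$ is weak-$\star$ continuous. Weak convergence of indicator functions to an indicator function is strong in $L^2_{\rm loc}$, so $t\mapsto u(t)$ is continuous in measure on $M$. Section \ref{sec:limit} upgrades this to continuity in $L^1$.

Every generalized kinetic solution is therefore a kinetic solution. Proposition \ref{prop:rigid} now reads \eqref{eq:contraction}, and uniqueness follows.

\subsection{Proofs of technical lemmas}\label{sec:tech}

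\begin{proof}[Proof of Lemma \ref{lem:cancel}]
Fix $x,y$. Since $\Psi$ is symmetric, the $T_yM$-valued kernel
\[
k(\xi,\zeta)=\Psi(\xi,\zeta)\bigl(a(y,\zeta)-a(y,\xi)\bigr)
\]
is antisymmetric. Hence
\[
\iint k\,\rho_1(\xi)\bar\rho_2(\zeta)\,d\xi\,d\zeta
=\iint_{\xi<\zeta}k\,
\bigl[\rho_1(\xi)\bar\rho_2(\zeta)-\rho_1(\zeta)\bar\rho_2(\xi)\bigr]\,d\xi\,d\zeta .
\]
The bracket equals
\[
\nu_1((\xi,\zeta])\,\bar\rho_2(\zeta)+\rho_1(\zeta)\,\nu_2((\xi,\zeta]),
\]
which lies between $0$ and $(\nu_1+\nu_2)((\xi,\zeta])$. By Fubini's theorem, the norm of the integral is at most
\[
\int O(y,z)\Bigl(\iint_{\xi<z\le\zeta}\psi_\delta(\xi-\zeta)\,d\xi\,d\zeta\Bigr)
(\nu_1+\nu_2)(dz).
\]
The inner integral equals $\int_0^\infty r\psi_\delta(r)\,dr\le\delta$. This proves the first claim. For the second, take $O(y,z)=A_{3R}(y)\delta^\gamma$ and use \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comm}]
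By the second identity in \eqref{eq:ibp}, $\int\bigl|\int\rho_1\partial_\zeta\Psi\,d\xi\bigr|\,d\zeta\le3$. Thus $|I_4|\le C\mu_\eps(b)$, where $b$ is regarded as an element of $L^1(M;C([-3R,3R]))$. This proves the claims about $I_4$.

Since $b(x,\zeta)-b(x,\xi)=-\int_\xi^\zeta\Div a(x,z)\,dz$, the sum $I_2+I_3$ is a trilinear form $B_{\eps,\delta}(a,v,w)$ evaluated at $v=\rho_1$, $w=\bar\rho_2$. With $\zeta=\xi+\delta r$, the kernel of $I_3$ becomes
\begin{equation}\label{eq:I3}
\begin{split}
&(b(x,\zeta)-b(x,\xi))\,\partial_\zeta\Psi\,d\zeta\\
&\quad=-\Bigl(\int_0^1\Div a(x,\xi+\lambda\delta r)\,d\lambda\Bigr)
\,r\Bigl(\psi'(r)K_R+\frac\delta2\psi(r)K_R'\Bigr)\,dr,
\end{split}
\end{equation}
where $K_R$ and $K_R'$ are evaluated at $\xi+\delta r/2$.

Take all norms over $M\times[-3R,3R]$. Formula \eqref{eq:I3} and Lemma \ref{lem:geo} give, uniformly in $\eps$ and $\delta$,
\[
|B_{\eps,\delta}(a,v,w)|\le C_\psi\|\nabla a\|_{L^1}\|v\|_{L^\infty}\|w\|_{L^\infty}.
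\]
For smooth $a$, both kernels are bounded by
\begin{equation}\label{eq:kernel}
C_\psi\|\nabla a\|_{L^\infty}\;\eps^{-n}\one_{d_h<\eps}\;\delta^{-1}\one_{|\xi-\zeta|\le\delta},
\end{equation}
so that $|B_{\eps,\delta}(a,v,w)|\le C_\psi\|\nabla a\|_{L^\infty}\|v\|_{L^2}\|w\|_{L^2}$.

The first bound proves uniform boundedness and reduces the convergence claim to smooth $a$. The second then reduces it to smooth $v$ and $w$. In that case, integrate by parts in $x$ and $y$ to get
\[
I_2\to-\iint K_R\bigl(w\Div(va)+v\Div(wa)\bigr)\,d\xi\,dx
=-\iint K_R\,vw\Div a\,d\xi\,dx .
\]
Since $\int r\psi'(r)\,dr=-1$, formula \eqref{eq:I3} gives $I_3\to\iint K_R\,vw\Div a\,d\xi\,dx$. The two limits cancel.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
On the support of $\Psi$, (H3) gives
\[
\tfrac12|g(x,\xi)-g(y,\zeta)|^2
\le A_{3R}(x)|\xi-\zeta|+\sup_{|z|\le3R}|g(x,z)-g(y,z)|^2 .
\]
Use $|\xi-\zeta|\Psi\le\sup_r|r|\psi(r)$ for the first term and $\Psi\le\|\psi\|_{L^\infty}/\delta$ for the second. The claim follows from \eqref{eq:J}, because $\nu_{1,x}\otimes\nu_{2,y}$ has mass one.
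\end{proof}

\section{Stochastic parabolic problem}\label{sec:parabolic}

Call a pair $(f,g)$ \emph{regular} if it satisfies (H2) and the following conditions: $f$ is $C^1$; the fields $a$ and $\nabla a$ are continuous and bounded; and $g$ is Lipschitz in $\xi$, uniformly in $x$. For a regular pair, $\kappa>0$ and $v_0\in L^2(\Omega,\mathcal F_0;L^2(M))$, consider
\begin{equation}\label{eq:parabolic}
dv+\Div\bigl(f(x,v)\bigr)\,dt=\kappa\Delta v\,dt+g(x,v)\cdot dW,
\qquad v(0)=v_0 .
\end{equation}

The operator $\mathcal A(v)=\kappa\Delta v-\Div(f(\cdot,v))$ is Lipschitz from $H^1$ to $H^{-1}$, and
\[
\la\mathcal A(v)-\mathcal A(w),v-w\ra_{H^{-1},H^1}
\le-\frac\kappa2\|\nabla(v-w)\|_{L^2}^2
+\frac{\|a\|_{L^\infty}^2}{2\kappa}\|v-w\|_{L^2}^2 .
\]
The map $v\mapsto g(\cdot,v)$ is Lipschitz from $L^2(M)$ to $L^2(M;\ell^2)$. The theorem of Krylov and Rozovskii \cite{KR} on monotone coercive equations therefore applies, as in \cite[Section 5]{GK}. It gives a unique adapted solution with
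\[
v\in L^2(\Omega;C([0,T];L^2(M)))\cap L^2(\Omega\times(0,T);H^1(M))
\qquad\text{for all }T .
\]

We use the It\^o formula of \cite[Proposition 6.1]{GK}. For $\vartheta\in C^1(M)$ and $S\in C^2(\R)$ with $S''$ bounded, it states that
\begin{equation}\label{eq:ito}
\begin{split}
d\int S(v)\vartheta\,dx={}&
-\int\Bigl(S'(v)\vartheta\Div(f(x,v))
+\kappa\nabla v\cdot\nabla(S'(v)\vartheta)\Bigr)dx\,dt\\
&+\frac12\int S''(v)|g(x,v)|^2\vartheta\,dx\,dt
+\int S'(v)\vartheta\,g(x,v)\,dx\cdot dW .
\end{split}
\end{equation}
(It is stated there for oriented $M$; the general case follows by lifting to the orientation cover.) If $S'(c)=0$, the Sobolev chain rule and the relation $\Div a=-\partial_\xi b$ give
\begin{equation}\label{eq:chain}
S'(v)\Div(f(x,v))
=\Div\int_c^vS'(\xi)a(x,\xi)\,d\xi-\int_c^vS''(\xi)b(x,\xi)\,d\xi .
\end{equation}

\section{Existence result}\label{sec:exist}

\subsection{Kinetic formulation of the parabolic problem}

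\begin{proposition}\label{prop:kin}
The solution $v$ of \eqref{eq:parabolic} is a kinetic solution with viscosity $\kappa$. Its kinetic measure is $m=\kappa|\nabla v|^2\,\delta_v(d\xi)\,dx\,dt$.
\end{proposition}

\begin{proof}
Let $\chi\in C_c^\infty(\R)$, take $c$ to the left of its support, and put $S(\xi)=\int_c^\xi\chi$. For smooth $\vartheta$, formulas \eqref{eq:ito} and \eqref{eq:chain} give \eqref{eq:pointwise} with $\rho=\one_{v>\xi}$ and $\phi=\vartheta\chi$. General $\phi$ follow by density, and \eqref{eq:weak} follows by integration by parts in time. Condition \eqref{eq:decay} holds because $\E\,m([0,T]\times M\times\R)<\infty$.
\end{proof}

\subsection{A priori estimates}

One estimate provides both the moment bounds and the bounds on the kinetic measure.

\begin{proposition}\label{prop:apriori}
Let $p\ge2$ and $\Gamma\in L^p(M)$. Let $\sigma:[0,\infty)\to[0,1]$ be continuous and nonincreasing, and define $S$ by
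\[
S(0)=S'(0)=0,\qquad S''(\xi)=|\xi|^{p-2}\sigma(|\xi|).
\]
Then the solution of \eqref{eq:parabolic} satisfies
\begin{equation}\label{eq:apriori}
\E\sup_{t\le T}\int S(v(t))\,dx+\E\int_{[0,T]\times M\times\R}S''\,dm
\le C\Bigl(1+\E\int S(v_0)\,dx\Bigr),
\end{equation}
where $C$ depends only on $p$, $T$, and upper bounds for $D$ and $\|\Gamma\|_{L^p}$.
\end{proposition}

\begin{proof}
Replacing $\sigma$ by $\sigma K_R$ and letting $R\to\infty$, we may assume that $S''$ is bounded.

Since $\sigma$ is nonincreasing, $\xi S''\le(p-1)S'$ for $\xi\ge0$. Integration gives $\xi S'\le pS$. We also have $S''\le|\xi|^{p-2}$ and $|S'|\le|\xi|^{p-1}$. Use the first two bounds where $|\xi|\ge\Gamma$ and the last two where $|\xi|<\Gamma$. This yields
\begin{equation}\label{eq:S}
(\Gamma+D|\xi|)|S'(\xi)|+(\Gamma+D|\xi|)^2S''(\xi)\le C\bigl(S(\xi)+\Gamma^p\bigr).
\end{equation}

Let $Y=1+\int S(v)\,dx$, and apply \eqref{eq:ito} and \eqref{eq:chain} with $\vartheta=1$ and $c=0$. Note that $|\int_0^vS''b\,d\xi|\le(\Gamma+D|v|)|S'(v)|$. By \eqref{eq:S},
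\[
Y(t)+\int_{[0,t]\times M\times\R}S''\,dm\le Y(0)+C\int_0^tY\,dt'+N(t),
\]
where $N$ is a continuous local martingale with $d[N]\le CY^2\,dt$. The Burkholder--Davis--Gundy and Young inequalities give
\[
\E\sup_{[0,t]}|N|\le\frac12\E\sup_{[0,t]}Y+C\int_0^t\E Y\,dt' .
\]
Here $\E\sup_{[0,T]}Y<\infty$, because $S$ grows at most quadratically. Gronwall's lemma bounds the first term of \eqref{eq:apriori}, and the bound on the second follows.
\end{proof}

\subsection{Approximation of the coefficients}

Assume (H1)--(H4). Let $P_t$ be the heat semigroup on functions, and let $\mathcal H_t$ be the Hodge heat semigroup on vector fields, identified with $1$-forms. For $t>0$, $\mathcal H_t$ has a smooth kernel and satisfies
\[
\Div\mathcal H_tX=P_t\Div X,\qquad |\mathcal H_tX|\le e^{Ct}P_t|X| ;
\]
see \cite{Bak}. In particular, $\mathcal H_tX\to X$ in $L^1$ as $t\to0$, for every integrable $X$.

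Put $\Theta_k(\xi)=\int_0^\xi K_k(z)\,dz$ and
\[
f^k(\cdot,\xi)=\mathcal H_{1/k}f(\cdot,\Theta_k(\xi)),\qquad
g^k(x,\xi)=\one_{\Gamma(x)\le k}\;k\int_0^{1/k}g(x,\Theta_k(\xi)+r)\,dr .
\]
Then $b^k(\cdot,\xi)=P_{1/k}b(\cdot,\Theta_k(\xi))$, and so
\[
|b^k|+|g^k|\le\bigl(P_{1/k}\Gamma+\Gamma+D\bigr)+2D|\xi| .
\]
The function in parentheses is bounded in $L^p$, uniformly in $k$, whenever $\Gamma\in L^p$.

By (H1), the map $\xi\mapsto a(\cdot,\xi)$ is continuous into $L^1$. By (H2), $g$ is bounded on $\{\Gamma\le k\}\times[-2k,2k+1]$. Hence the pair $(f^k,g^k)$ is regular. Dominated convergence gives, for every $R$,
\begin{equation}\label{eq:conv}
(a^k,b^k)\to(a,b)\ \text{ in }L^1(M\times[-R,R]),\qquad
\sup_{|\xi|\le R}|g^k-g|\to0\ \text{ in }L^2(M).
\end{equation}

Let $v^k$ solve \eqref{eq:parabolic} with coefficients $(f^k,g^k)$, viscosity $1/k$ and datum $\Theta_k(u_0)$. Denote its kinetic quantities by $(\rho^k,\nu^k,m^k)$. Since $|\Theta_k(u_0)|\le|u_0|$, estimate \eqref{eq:apriori} holds uniformly in $k$, with $u_0$ on the right.

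\subsection{Existence part of Theorem \ref{thm:main}}\label{sec:limit}

Fix $\theta$ and $\phi$. By Proposition \ref{prop:kin}, \eqref{eq:conv} and the It\^o isometry, the triple $(\rho^k,\nu^k,m^k)$ satisfies \eqref{eq:weak} for the data $(f,g,u_0)$ and $\kappa=0$, up to an error that tends to zero in $L^2(\Omega)$. Equation \eqref{eq:weak} is affine in $(\rho,\nu,m)$, so the same is true of the Ces\`aro means of any subsequence.

Koml\'os' theorem \cite{Kom} states that a bounded sequence in $L^1$ of a finite measure space has a subsequence all of whose further subsequences have a.e.\ convergent Ces\`aro means. We apply it to $\rho^k$, using a finite measure on $\mathcal P\otimes\mathcal B(M\times\R)$ equivalent to $d\mathbb P\,dt\,dx\,d\xi$. We also apply it to $m^k(\varphi)$, for $\varphi$ in a countable subset of $C_c([0,\infty)\times M\times\R)$ that determines vague convergence. These random variables are bounded in $L^1(\Omega)$, by \eqref{eq:apriori} with $p=2$ and $\sigma=K_R$.

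After a diagonal extraction, the Ces\`aro means $(\tilde\rho^k,\tilde\nu^k,\tilde m^k)$ satisfy
\[
\tilde\rho^k\to\rho\ \text{ a.e.},\qquad
\tilde m^k\to m\ \text{ vaguely, almost surely}.
\]
Choose $\rho$ nonincreasing and right-continuous in $\xi$. Then $\tilde\nu^k\to\nu:=-\partial_\xi\rho$ vaguely, for a.e.\ $(\omega,t,x)$.

For $S$ as in Proposition \ref{prop:apriori},
\[
\int S\,d\tilde\nu^k=\int|S'|\,|\tilde\rho^k-\one_{0>\xi}|\,d\xi .
\]
Let $S_R$ be the function corresponding to $p=2$ and $\sigma=K_R$, so that $S_R\le\min(\xi^2,2R|\xi|)$. Fatou's lemma with $S=S_1$ shows that $\rho-\one_{0>\xi}$ is integrable in $\xi$ for a.e.\ $(\omega,t,x)$. Hence $\nu$ has mass one. For general $S$, Fatou's lemma and \eqref{eq:apriori} on $[0,T+1]$ give
\begin{equation}\label{eq:limit}
\E\esssup_{t\le T}\la\nu_t,S\ra+\E\int_{[0,T]\times M\times\R}S''\,dm
\le C\Bigl(1+\E\int S(u_0)\,dx\Bigr).
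\end{equation}
By dominated convergence, $R^{-1}\E\int S_R(u_0)\,dx\to0$. So \eqref{eq:limit} with $S=S_R$ gives \eqref{eq:decay}, and with $S=S_1$ it gives the moment condition in Definition \ref{def:sol}.

The functions $g\phi$ and $|g|^2\partial_\xi\phi$ are continuous and compactly supported in $\xi$. They are bounded by $C(1+\Gamma)$ and $C(1+\Gamma^2)$, respectively. Dominated convergence and the It\^o isometry therefore allow us to pass to the limit in \eqref{eq:weak}. Thus $\rho$ is a generalized kinetic solution. By Section \ref{sec:unique}, $\rho=\one_{u>\xi}$ for a kinetic solution $u$ whose paths are continuous in measure. By Fatou's lemma, the essential supremum in \eqref{eq:limit} is then a supremum.

Choose $R_i\ge2^i$ with $R_i^{-1}\E\int S_{R_i}(u_0)\,dx\le2^{-i}$, and put $S_*=\sum_{i\ge1}R_i^{-1}S_{R_i}$. This function is admissible in Proposition \ref{prop:apriori} with $p=2$. It satisfies $\E\int S_*(u_0)\,dx\le1$, and $S_*(\xi)/|\xi|\to\infty$ as $|\xi|\to\infty$. By \eqref{eq:limit}, the family $\{u(t):t\le T\}$ is almost surely uniformly integrable on $M$. Vitali's theorem now gives continuity in $L^1(M)$.

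Finally, \eqref{eq:limit} with $\sigma=1$ gives \eqref{eq:Lp}, and continuity in $L^r$ for $r<p$ follows by interpolation. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Regularity and error estimate}\label{sec:reg}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
We treat two cases together: $v=u$ with $\kappa=0$, and, when $a$ is bounded, $v=v^\kappa$ with $\kappa=\eps^2$. In the second case $(f,g)$ is regular. By \eqref{eq:Lp} and Proposition \ref{prop:apriori}, the $p$th moments of $u$ and $v$ are bounded on $[0,T]$, uniformly in $\kappa$. Set
\[
Z(t)=\E\,\eps^{-n}\iint_{d_h(x,y)<\eps}|v(t,x)-u(t,y)|\,dx\,dy .
\]
Fix any admissible $\psi$, and apply Lemma \ref{lem:double} with $\rho_1=\one_{v>\xi}$, $\rho_2=\one_{u>\zeta}$ and $\tau=t$. All constants below are independent of $R$.

In Lemma \ref{lem:cancel} we may take $O(y,z)=C\delta(1+|z|)^p$, so
\[
\E|I_1|\le C\delta^2/\eps .
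\]
By \eqref{eq:kernel}, \eqref{eq:J} and $\kappa\le\eps^2$, the kernels of $I_2$, $I_3$ and $V$ are bounded by $C\eps^{-n}\one_{d_h<\eps}\,\delta^{-1}\one_{|\xi-\zeta|\le\delta}$. Hence
\[
\E(|I_2|+|I_3|+|V|)\le C(Z+\delta).
\]
In $I_4$ we have $|b(y,\zeta)-b(x,\zeta)|\le L\eps(1+|\zeta|)^p$. Using \eqref{eq:ibp} and \eqref{eq:tail},
\[
\E|I_4|\le C\eps\,\E\bigl\la\nu_1+\nu_2,\,(1+|\xi|)^p+R^{p-1}(|\xi|-R/2)_+\bigr\ra
\le C\eps .
\]
The conditions on $g$ in \eqref{eq:R} give $\E Q\le C(\delta+\eps^{2s}/\delta)$.

Since $\psi$ is even, all real numbers $c,c'$ satisfy
\[
(c-c')_+\le\iint_{\xi<c,\ \zeta\ge c'}\psi_\delta(\xi-\zeta)\,d\xi\,d\zeta
\le(c-c')_++\delta .
\]
Let $R\to\infty$ in \eqref{eq:double}, and add the inequality obtained by interchanging $u$ and $v$. The result is
\begin{align*}
&\E\iint J_\eps(x,y)|v(t,x)-u(t,y)|\,dx\,dy\\
&\qquad\le C\Bigl(\E\mu_\eps(u_0)+\eps+\delta+\frac{\delta^2}{\eps}
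+\frac{\eps^{2s}}{\delta}\Bigr)+C\int_0^tZ\,dt' .
\end{align*}
For $\delta=\eps^{(1+2s)/3}$, each of the last four terms in the parentheses is at most $\eps^\alpha$. By Lemma \ref{lem:three}, the left-hand side is at least a positive constant times $Z(t)+\E\|v(t)-u(t)\|_{L^1}$. Gronwall's lemma gives
\[
Z(t)+\E\|v(t)-u(t)\|_{L^1}\le C\bigl(\E\mu_\eps(u_0)+\eps^\alpha\bigr).
\]
This is \eqref{eq:frac} when $v=u$, and it implies \eqref{eq:rate} when $v=v^\kappa$. For $s=1$ we have $\alpha=1$, and the remaining assertions follow from Lemma \ref{lem:TV} and Fatou's lemma.
\end{proof}

\section{Appendix}

For $d_h(x,y)<\eps_0$, let $c_{xy}:[0,1]\to M$ be the minimizing geodesic from $x$ to $y$. For Borel $F\ge0$,
\begin{equation}\label{eq:segment}
\eps^{-n}\iint_{d_h(x,y)<\eps}\int_0^1F(c_{xy}(\lambda))\,d\lambda\,dx\,dy
\le C\int F\,dx .
\end{equation}
Indeed, write $y=\exp_x(re)$ with $|e|=1$ and $r<\eps$. The Jacobian is at most $Cr^{n-1}$. The geodesic flow preserves the Liouville measure $de\,dx$ on the unit tangent bundle, so $\iint F(\exp_x(\lambda re))\,de\,dx=|\mathbb S^{n-1}|\int F\,dx$.

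\begin{lemma}\label{lem:geo}
If $X$ is a $W^{1,1}$ vector field, then $\iint|\mathcal C_\eps[X]|\,dx\,dy\le C\|\nabla X\|_{L^1}$. If $X$ is $C^1$, then $|\mathcal C_\eps[X]|\le C\|\nabla X\|_{L^\infty}\,\eps^{-n}\one_{d_h<\eps}$.
\end{lemma}

\begin{proof}
Let $X$ be $C^1$ and $0<d_h(x,y)<\eps$, and let $e(\lambda)$ be the unit tangent of $c_{xy}$. Then $\nabla_xd_h=-e(0)$ and $\nabla_yd_h=e(1)$. Since $e$ is parallel,
\[
X(x)\cdot\nabla_xd_h+X(y)\cdot\nabla_yd_h
=d_h(x,y)\int_0^1(\nabla_eX)\cdot e\,d\lambda .
\]
Hence
\[
|\mathcal C_\eps[X](x,y)|\le C\eps^{-n}\one_{d_h<\eps}
\int_0^1|\nabla X|(c_{xy}(\lambda))\,d\lambda .
\]
This is the second claim. The first follows from \eqref{eq:segment} and density.
\end{proof}

\begin{lemma}\label{lem:three}
For $u,v\in L^1(M)$,
\[
\|v-u\|_{L^1}+\eps^{-n}\iint_{d_h<\eps}|v(x)-u(y)|\,dx\,dy
\le C\iint J_\eps(x,y)|v(x)-u(y)|\,dx\,dy .
\]
\end{lemma}

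\begin{proof}
Let $F(x,y)$ be the integrand on the right. Given $d_h(x,y)<\eps$, let $z_i$ lie in the ball of radius $\eps/12$ about $c_{xy}(i/3)$, for $i=1,2$. Then
\[
|v(x)-u(y)|\le|v(x)-u(z_1)|+|v(z_2)-u(z_1)|+|v(z_2)-u(y)|,
\]
and each of the three pairs of points is at distance at most $\eps/2$. Averaging over $z_1,z_2$ gives
\[
|v(x)-u(y)|\le C\int\bigl(F(x,z)+F(z,y)\bigr)\,dz
+C\eps^{-n}\int_{d_h(x,z)<\eps}\int F(z,z')\,dz'\,dz .
\]
For the first term of the lemma, put $y=x$ and integrate in $x$. For the second, integrate against $\eps^{-n}\one_{d_h<\eps}\,dx\,dy$.
\end{proof}

\begin{lemma}\label{lem:TV}
For $w\in L^1(M)$,
\[
\mu_\eps(w)\le C\eps\TV(w),\qquad
\TV(w)\le C\liminf_{\eps\to0}\eps^{-1}\mu_\eps(w).
\]
\end{lemma}

\begin{proof}
For smooth $w$, the first bound follows from \eqref{eq:segment} with $F=|\nabla w|$. It extends to $BV$ by smooth approximation.

For the second, let $\tilde J_\eps(x,y)=J_\eps(x,y)/\int J_\eps(x,z)\,dz$ and $w_\eps(x)=\int\tilde J_\eps(x,y)w(y)\,dy$. Then $w_\eps\to w$ in $L^1$, and
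\[
\nabla w_\eps(x)=\int\nabla_x\tilde J_\eps(x,y)\,(w(y)-w(x))\,dy .
\]
By \eqref{eq:J}, $\|\nabla w_\eps\|_{L^1}\le C\eps^{-1}\mu_\eps(w)$. The claim follows from the lower semicontinuity of the total variation.
\end{proof}

\end{document}
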